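\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bR{\mathbb{R}}
\newcommand\bV{\mathbb{V}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\fa{\mathfrak{a}}
\newcommand\ep{\varepsilon}

\begin{document}

\title[Non-local equations on rough open sets]{Sharp weighted Sobolev regularity for non-local elliptic and parabolic equations on $C^1$ and rougher open sets}
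\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the zero exterior problems for $Lu-\lambda u=f$ and $u_t=L_tu+f$. The operators are symmetric, nondegenerate and $\alpha$-stable. Their L\'evy measures may be singular and need only be measurable in time. On an arbitrary open set $D$ we prove unique solvability in the weighted Sobolev spaces $H^\gamma_{p,\theta}(D)$ for all $\theta$ in an interval determined by the survival probability of the associated process. For the fractional Laplacian on a fat open set, this interval is exactly the set of admissible weights. For $d\ge2$, the maximal regularity estimate holds for all bounded $C^1$ open sets and all such operators if and only if
$$
d-1<\theta<d-1+p\quad\text{and}\quad -\frac{3\alpha}{2}\le\gamma+\frac{\theta-d}{p}\le\frac\alpha2 .
$$
The second condition is not needed for the fractional Laplacian. Explicit ranges are also given for convex, Reifenberg flat and Lipschitz sets.
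\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in(0,2)$, and let $D\ne\bR^d$ be a nonempty open set. This article concerns the elliptic equation
\begin{equation}\label{ell}
\begin{cases}
Lu(x)-\lambda u(x)=f(x),& x\in D,\\
u(x)=0,& x\in D^c,
\end{cases}
\end{equation}
and the parabolic equation
\begin{equation}\label{par}
\begin{cases}
\partial_tu(t,x)=L_tu(t,x)+f(t,x),&(t,x)\in(0,T)\times D,\\
u(0,x)=u_0(x),&x\in D,\\
u(t,x)=0,&(t,x)\in(0,T)\times D^c.
\end{cases}
\end{equation}
Here
$$
L_tu(x):=\frac12\int_{\bR^d}\big(u(x+y)+u(x-y)-2u(x)\big)\,\nu_t(dy),
$$
$\nu_t$ is a nondegenerate symmetric $\alpha$-stable L\'evy measure, and $L$ is an operator of this form that does not depend on $t$. Two examples are the fractional Laplacian $\Delta^{\alpha/2}$ and the operator $-\sum_{i=1}^d|D_i|^\alpha$, whose L\'evy measure lives on the coordinate axes.

Put $\rho(x):=\operatorname{dist}(x,D^c)$. For $\gamma=0,1,2,\dots$, the norm of $H^\gamma_{p,\theta}(D)$ is equivalent to $\sum_{k\le\gamma}\|\rho^kD^ku\|_{L_p(D,\rho^{\theta-d}dx)}$. We ask for which $p$, $\theta$ and $\gamma\in\bR$ the estimate
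\begin{equation}\label{est}
\|u\|_{H^{\gamma+\alpha}_{p,\theta-\alpha p/2}(D)}\le C\|f\|_{H^{\gamma}_{p,\theta+\alpha p/2}(D)}
\end{equation}
and its parabolic counterpart hold.

Choi, Kim and Ryu \cite{CKR} proved both for $\Delta^{\alpha/2}$, $\gamma\ge0$ and the sharp range $d-1<\theta<d-1+p$, when $D$ is a half space or a bounded $C^{1,1}$ open set. Dong and Ryu \cite{DR} treated general $L_t$ with $\gamma=0$, assuming that all $\nu_t$ dominate one nondegenerate stable measure. They obtained the same range on half spaces and on bounded convex $C^{1,\tau}$ domains. On general bounded $C^{1,\tau}$ open sets they obtained
\begin{equation}\label{DRrange}
d-\alpha/2<\theta<d-\alpha/2+\alpha p/2 .
\end{equation}

Our main contribution is to find the exact range. For $d\geq2$, estimate \eqref{est} holds for all bounded $C^1$ open sets and all $L$ if and only if
\begin{equation}\label{range}
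d-1<\theta<d-1+p\quad\text{and}\quad-\frac{3\alpha}2\le\gamma+\frac{\theta-d}{p}\le\frac\alpha2 .
\end{equation}
For $\gamma=0$ this means $\theta-d\in(-1,p-1)\cap[-3\alpha p/2,\alpha p/2]$. Thus \eqref{DRrange} can always be enlarged, but the full range of \cite{CKR} is in general false for singular operators. The sufficiency of \eqref{range} is a special case of a theorem on arbitrary open sets.

We now describe other related work, starting with H\"older spaces. Boundary regularity on $C^1$ domains was studied in \cite{RS}, and on Reifenberg flat domains in \cite{BKS,Pra}. Ros-Oton and Valdinoci \cite{RV} discovered that a singular kernel can carry a boundary singularity into the interior along a tangent line. They showed that interior regularity can stop at the order $3\alpha/2$, whereas on convex domains every order below $1+3\alpha/2$ is reached. The upper restrictions on $\gamma$ in this article are $L_p$ counterparts of these thresholds, and our counterexample uses their mechanism.

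Next we turn to Sobolev spaces on Lipschitz domains. Borthagaray and Nochetto \cite{BN} obtained $L_2$-based Besov regularity for $\Delta^{\alpha/2}$ by the translation method of Savar\'e \cite{Sav}. Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} proved square estimates for the Green function on the level sets of $\rho$, for kernels comparable to that of $\Delta^{\alpha/2}$. From these, Ma and Yang \cite{MY} derived optimal unweighted $W^{t,p}$ estimates for $\Delta^{\alpha/2}$. These three works on non-local operators deal with elliptic equations. For second order equations, see \cite{KK} for $C^1$ domains, \cite{JK} for Lipschitz domains and \cite{Seo} for rougher ones.

Our results go beyond these works in the following ways.
\begin{itemize}
\item Theorems \ref{thm par} and \ref{thm ell} apply to every open set. The geometry enters the range of $\theta$ only through a decay exponent of the survival probability.
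\item For $\Delta^{\alpha/2}$ on a fat open set, the resulting range is necessary as well as sufficient, for every $p\in(1,\infty)$ and $\gamma\in\bR$.
\item For $\Delta^{\alpha/2}$ the range $d-1<\theta<d-1+p$ persists, for all $\gamma\in\bR$, on bounded $C^1$ sets and on all convex sets.
\item For general $L_t$ we obtain the optimal range \eqref{range}, including its endpoints in $\gamma$. No common lower bound for the measures $\nu_t$ is required.
\item On Lipschitz sets we cover singular operators and the parabolic equation.
\end{itemize}

The role of the survival probability is suggested by the heat kernel factorization of Bogdan, Grzywny and Ryznar \cite{BGR}. Such pointwise bounds are not available in our generality, so we prove an $L_p$ substitute (Lemma \ref{key}). It controls averages of the solution at the scale $\rho$. We then raise the regularity by localization, as in \cite{CKR,DR}, with a new estimate for the long jumps (Lemma \ref{tail}).

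Section \ref{sec main} contains the statements. Sections \ref{sec zero} and \ref{sec high} give the zero-th order and the higher order estimates. Solvability is proved in Section \ref{sec proof}, and the explicit ranges and their sharpness in Section \ref{sec range}.

As for notation, $p\in(1,\infty)$, $p':=p/(p-1)$, and $\|\cdot\|_p$ is the norm of $L_p(\bR^d)$. We write $H^\gamma_p$ and $B^\gamma_{p,p}$ for the Bessel potential and Besov spaces, and $\cM$ for the uncentered Hardy--Littlewood maximal operator. The pairing $(\cdot,\cdot)$ extends the integral of a product, over space or space-time according to the context. Constants $C,c>0$ may depend on $D$, the operator and the exponents, but never on $\lambda$, $T$ or the data.

\section{Main results}\label{sec main}

\subsection{Operators and function spaces}

Throughout,
$$
\nu_t(A)=\int_{S^{d-1}}\int_0^\infty1_A(r\omega)\frac{dr}{r^{1+\alpha}}\,\mu_t(d\omega),\qquad t\in\bR,
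$$
where the $\mu_t$ are symmetric measures, measurable in $t$, such that for some $K\geq1$
\begin{equation}\label{nondeg}
\mu_t(S^{d-1})\le K,\qquad\int_{S^{d-1}}|\xi\cdot\omega|^\alpha\mu_t(d\omega)\ge K^{-1}|\xi|^\alpha\quad(\xi\in\bR^d).
\end{equation}
The symbol of $-L_t$ is $m_t(\xi)=c(\alpha)\int|\xi\cdot\omega|^\alpha\mu_t(d\omega)$. We call $L_t$ \emph{smooth} if $\mu_t$ has a density whose derivatives of each order are bounded uniformly in $t$. For instance, $\Delta^{\alpha/2}$ is smooth.

For $j\in\bZ$ let
$$
E_j:=\{2^{j-1}\le\rho\le2^{j+1}\},\quad \tilde E_j:=\{2^{j-2}\le\rho\le2^{j+2}\},\quad\Lambda_j^\gamma:=(1-4^j\Delta)^{\gamma/2}.
$$
Fix smooth $\zeta_j\ge0$ supported in $E_j$, with $\sum_j\zeta_j=1$ on $D$ and $|D^n\zeta_j|\le C(n)2^{-jn}$. Put $\tilde\zeta_j:=\sum_{|k-j|\le2}\zeta_k$. For $\gamma,\theta\in\bR$, the spaces $H^\gamma_{p,\theta}(D)$ and $B^\gamma_{p,\theta}(D)$ consist of the distributions on $D$ for which, respectively,
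$$
\|u\|^p_{H^\gamma_{p,\theta}(D)}:=\sum_j2^{j(\theta-d)}\|\Lambda_j^\gamma(\zeta_ju)\|_p^p,\qquad
\|u\|^p_{B^\gamma_{p,\theta}(D)}:=\sum_j2^{j\theta}\|(\zeta_ju)(2^j\cdot)\|^p_{B^\gamma_{p,p}}
$$
is finite. These are the spaces of \cite{CKR,DR}. They do not depend on the choice of $\zeta_j$, and $C_c^\infty(D)$ is dense in them. The dual of $H^\gamma_{p,\theta}(D)$ is $H^{-\gamma}_{p',\theta'}(D)$, where $\theta/p+\theta'/p'=d$, under the pairing $(u,v)=\sum_j(\zeta_ju,v)$. See \cite{Lot}, and \cite[Section 2]{DR} for general open sets. We abbreviate
$$
\cX:=H^{\gamma+\alpha}_{p,\theta-\alpha p/2}(D),\qquad\cY:=H^{\gamma}_{p,\theta+\alpha p/2}(D).
$$

Under Assumption \ref{ass} below, the restriction of $L_t\phi$ to $D$ lies in $\cX^*$ for $\phi\in C_c^\infty(D)$; see Lemma \ref{reg}. So the following definition makes sense. The exterior condition is built into it, because $L_t\phi$ is paired with $u$ only on $D$.

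\begin{definition}
An element $u\in\cX$ is a solution of \eqref{ell} if $(u,L\phi-\lambda\phi)=(f,\phi)$ for all $\phi\in C_c^\infty(D)$. An element $u\in L_p((0,T);\cX)$ is a solution of \eqref{par} if
$$
-\int_0^T(u,\partial_t\phi+L_t\phi)\,dt=(u_0,\phi(0,\cdot))+\int_0^T(f,\phi)\,dt
$$
for all $\phi\in C_c^\infty((-\infty,T)\times D)$.
\end{definition}

\subsection{Uniqueness, existence and regularity}

Let $(Z_t)_{t\in\bR}$ be a c\`adl\`ag process with independent increments and $\bE e^{i\xi\cdot(Z_t-Z_s)}=\exp(-\int_s^tm_r(\xi)dr)$ for $s<t$. For $s,t\in\bR$, in either order, set
\begin{align*}
P_{t,s}f(x)&:=\bE f(x+Z_s-Z_t),\\
P^D_{t,s}f(x)&:=\bE\Big[f(x+Z_s-Z_t);\ \inf_{s\wedge t\le r\le s\vee t}\rho(x+Z_r-Z_t)>0\Big],\\
\pi_R(t,x)&:=\frac1{2R^\alpha}\int_{t-R^\alpha}^{t+R^\alpha}P^D_{t,s}1(x)\,ds .
\end{align*}
Thus $\pi_R\in[0,1]$ is an averaged survival probability at the scale $R$. For time independent $L$ we write $\pi_R(x)$, and we let
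$$
G_\lambda f:=\int_0^\infty e^{-\lambda s}P^D_{0,s}f\,ds,\qquad G:=G_0 .
$$

\begin{definition}
The \emph{survival exponent} $\fa(p)$ is the supremum of the $a\ge0$ for which there is a constant $C$ such that
\begin{equation}\label{surv}
\int_{B_R(z)\cap\{0<\rho\le r\}}\pi_R(t,x)^p\,dx\le CR^d\Big(\frac rR\Big)^{ap}
\end{equation}
for all $t\in\bR$, $z\in\bR^d$ and $0<r\le R$. We put
$$
\theta_-:=d+p\Big(\frac\alpha2-\fa(p)\Big),\qquad\theta_+:=d+p\Big(\fa(p')-\frac\alpha2\Big).
$$
\end{definition}

\begin{assumption}\label{ass}
We have $\theta_-<\theta<\theta_+$, and one of the following holds:
\begin{enumerate}[(a)]
\item $-\frac{3\alpha}2\le\gamma+\frac{\theta-d}p\le\frac\alpha2$;
\item $D$ is convex and $-\frac{3\alpha}2-\frac1p<\gamma+\frac{\theta-d}p<\frac\alpha2+\frac1{p'}$;
\item $L_t$ is smooth, and $\gamma\in\bR$ is arbitrary.
\end{enumerate}
\end{assumption}

\begin{theorem}[Parabolic case]\label{thm par}
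Let Assumption \ref{ass} hold and $T\in(0,\infty]$. For every $f\in L_p((0,T);\cY)$ and $u_0\in B^{\gamma+\alpha-\alpha/p}_{p,\theta-\alpha p/2+\alpha}(D)$, equation \eqref{par} has exactly one solution $u\in L_p((0,T);\cX)$, and
$$
\|u\|_{L_p((0,T);\cX)}+\|u_t\|_{L_p((0,T);\cY)}\le C\Big(\|f\|_{L_p((0,T);\cY)}+\|u_0\|_{B^{\gamma+\alpha-\alpha/p}_{p,\theta-\alpha p/2+\alpha}(D)}\Big).
$$
\end{theorem}

\begin{theorem}[Elliptic case]\label{thm ell}
Let Assumption \ref{ass} hold and $\lambda\ge0$. For every $f\in\cY$, equation \eqref{ell} has exactly one solution $u\in\cX$, and
$$
\lambda\|u\|_\cY+\|u\|_\cX\le C\|f\|_\cY .
$$
If $f\in C_c^\infty(D)$, then $u=-G_\lambda f$.
\end{theorem}

\subsection{Explicit ranges and sharpness}

We call $D$ \emph{$\delta$-flat} if there is $R_0>0$ with the following property: for all $z\in\partial D$ and $r\le R_0$ there is a unit vector $n$ such that
$$
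B_r(z)\cap\{(y-z)\cdot n>\delta r\}\subset B_r(z)\cap D\subset\{(y-z)\cdot n>-\delta r\}.
$$
A bounded $C^1$ open set is $\delta$-flat for every $\delta>0$.

\begin{theorem}\label{thm range}
\begin{enumerate}[(i)]
\item For each $\ep>0$ there is $\delta=\delta(d,\alpha,K,\ep)>0$ such that $\fa(p)\ge\alpha/2+1/p-\ep$ for all $p$, whenever $D$ is bounded and $\delta$-flat.
\item If $D$ is a bounded $C^1$ open set or any convex open set, then $\theta_-\le d-1$ and $\theta_+\ge d-1+p$.
\item If $D$ is a bounded Lipschitz open set and $L$ does not depend on time, then there is $\beta>0$ such that, for all $p$,
$$
\theta_-\le d-1+\Big(\frac\alpha2-\beta\Big)(p-2)_+,\qquad\theta_+\ge d-1+p-\Big(\frac\alpha2-\beta\Big)(2-p)_+ .
$$
\end{enumerate}
\end{theorem}

We call $D$ \emph{fat} if there is $\kappa\in(0,1)$ such that $D\cap B_r(z)$ contains a ball of radius $\kappa r$ whenever $z\in\partial D$ and $r<\operatorname{diam}D$. As in \cite{CKR}, sharpness refers to Green potentials. We say that \emph{\eqref{est} holds for $(D,L)$} if $Gf\in\cX$ and $\|Gf\|_\cX\le C\|f\|_\cY$ for all $f\in C_c^\infty(D)$.

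\begin{theorem}\label{thm sharp}
\begin{enumerate}[(i)]
\item Let $D$ be fat and $\gamma\in\bR$. Then \eqref{est} holds for $(D,\Delta^{\alpha/2})$ if and only if $\theta_-<\theta<\theta_+$.
\item Let $d\ge2$ and $L=-\sum_i|D_i|^\alpha$. There is a bounded $C^\infty$ domain $D$ such that, for $d-1<\theta<d-1+p$, estimate \eqref{est} holds for $(D,L)$ only if Assumption \ref{ass}(a) is satisfied.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $d\ge2$. Then \eqref{est} holds for $(D,L)$ for all bounded $C^1$ open sets $D$ and all $L$ if and only if \eqref{range} is satisfied.
\end{corollary}

\begin{remark}
For $\Delta^{\alpha/2}$, the bound on $\fa(p)$ behind Theorem \ref{thm range}(iii) is in essence the reverse H\"older estimate of \cite{CFR,MY}. The proof below is different and allows singular kernels. We do not prove that the ranges in Theorem \ref{thm range}(iii) or Assumption \ref{ass}(b) are optimal. Nor do we claim that $\theta_-<\theta<\theta_+$ is necessary for sets that are not fat.
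\end{remark}

\section{The zero-th order estimates}\label{sec zero}

From now on we use the parameter $a:=\alpha/2-(\theta-d)/p$ and write
$$
V^\gamma_{p,a}:=H^\gamma_{p,d-ap}(D),\qquad\bV^\gamma_{p,a}:=L_p(\bR;V^\gamma_{p,a}).
$$
Then $\cX=V^{\gamma+\alpha}_{p,a}$, $\cY=V^\gamma_{p,a-\alpha}$ and $(V^\gamma_{p,a})^*=V^{-\gamma}_{p',-a}$. The condition $\theta_-<\theta<\theta_+$ becomes
$$
a\in I_0:=(\alpha-\fa(p'),\fa(p)).
$$
We call $(p',\alpha-a,-\gamma-\alpha)$ the \emph{dual parameters}. Passing to them turns $(\cX,\cY)$ into $(\cY^*,\cX^*)$ and preserves Assumption \ref{ass}.

\subsection{The killed process}

By independence of the increments, $P^D_{t,s}=P^D_{t,r}P^D_{r,s}$ for $r$ between $s$ and $t$. The substitution $y=x+Z_s-Z_t$ shows that $P^D_{s,t}$ is the adjoint of $P^D_{t,s}$.

Let $X_h$, $h\ge0$, be the right-continuous version of $x+Z_{t\pm h}-Z_t$, and let $\tau_U$ be its first exit time from $U$. This process is strong Markov with generator $L_{t\pm h}$. It is quasi-left-continuous, so the event in the definition of $P^D_{t,s}$ is almost surely $\{\tau_D>|t-s|\}$. Hence $\pi_R$ is the mean of $R^{-\alpha}\bE[\tau_D\wedge R^\alpha]$ over the two directions of time. Conditions \eqref{nondeg} and \eqref{surv} are invariant under time reversal and under the scaling $(t,x)\to(R^\alpha t,Rx)$.

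For $\lambda\ge0$ define
$$
\cG_\lambda f(t):=\int_{-\infty}^te^{-\lambda(t-s)}P^D_{t,s}f(s)\,ds .
$$
Its adjoint $\cG_\lambda^*$ is the corresponding operator for reversed time. Dynkin's formula gives $\cG^*_\lambda(-\partial_t-L_t+\lambda)\phi=\phi$ for $\phi\in C_c^\infty(\bR\times D)$. Thus, for $\lambda>0$ and $f\in L_p(\bR\times D)$, the function $u=\cG_\lambda f$ is in $L_p(\bR\times D)$ and satisfies
\begin{equation}\label{weak}
(u,(-\partial_t-L_t+\lambda)\phi)=(f,\phi)\qquad\text{for all }\phi\in C_c^\infty(\bR\times D).
\end{equation}

Apply Dynkin's formula to a smooth nonnegative function that vanishes at $x$ and equals $1$ outside $B=B_r(x)$. For every stopping time $\sigma$ this gives
\begin{equation}\label{exit}
\bP(\tau_B\le\sigma)\le Cr^{-\alpha}\bE[\tau_B\wedge\sigma].
\end{equation}

\begin{lemma}\label{exits}
Let $X$ start at $x\in D$ at any time, and let $U\ni x$ be open.
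\begin{enumerate}[(i)]
\item $\bE[\tau_D\wedge R^\alpha]\ge c(\rho(x)\wedge R)^\alpha$.
\item If $U=D\cap B_{\ep R}(x)$, then $\bE[\tau_D\wedge R^\alpha]\le C(\ep)\bE[\tau_U\wedge R^\alpha]$.
\item If $U\subset\{0<(y-z)\cdot n<\ell\}$ and $|n|=1$, then $\bE\tau_U\le C\ell^{\alpha/2}((x-z)\cdot n)^{\alpha/2}$.
\item If $\operatorname{diam}U\le NR$, then $\bE\tau_U\le C(N)\bE[\tau_U\wedge R^\alpha]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use \eqref{exit} with $r=\rho(x)\wedge R$ and $\sigma=cr^\alpha$, $c$ small. For (ii), take $B=B_{\ep R}(x)$ and $\sigma=\tau_D\wedge R^\alpha$. Then $\bE\sigma\le\bE[\tau_B\wedge\sigma]+R^\alpha\bP(\tau_B\le\sigma)$, and \eqref{exit} applies.

The process $n\cdot X$ is a standard symmetric stable process on $\bR$, run with a deterministic clock whose speed lies between two positive constants. Started at $y$, the standard process has mean exit time $(y(\ell-y))^{\alpha/2}/\Gamma(1+\alpha)$ from $(0,\ell)$; see \cite{Get}. This proves (iii). By (iii) and the Markov property, $\bE\tau_U\le\bE[\tau_U\wedge R^\alpha]+CR^\alpha\bP(\tau_U>R^\alpha)$, which gives (iv).
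\end{proof}

\begin{lemma}\label{thin}
Put $b(p):=(\fa(p)-\alpha)_+$.
\begin{enumerate}[(i)]
\item If $b=0$ or $0<b<b(p)$, then $|B_R(z)\cap\{0<\rho\le r\}|\le CR^d(r/R)^{bp}$ for all $z$, $r$ and $R$.
\item We have $b(p)\le d/p$. If $D$ is convex, then $b(p)\le1/p$.
\item If $D$ is bounded and \eqref{surv} holds for $R\le R_0$, then it holds for all $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{exits}(i) gives $\pi_R\ge c(r/R)^\alpha$ on $\{r/4\le\rho\le r\}$ for $r\le R$. Inserting this into \eqref{surv} and summing over dyadic layers, we get (i).

Let $z\in\partial D$ be a nearest boundary point to some point of $D$. For small $r$, the set $B_R(z)\cap\{r/4\le\rho\le r\}$ contains a ball of radius $r/4$. So \eqref{surv} for a single $R$ already forces $a\le\alpha+d/p$. If $D$ is convex, then $\partial D$ is locally a Lipschitz graph, and $|B_1(z)\cap\{0<\rho\le r\}|\ge cr$ for small $r$. With (i), this proves (ii).

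For $R>R_0$, Lemma \ref{exits}(iv) gives $\pi_R\le CR^{-\alpha}\pi_{R_0}$. Cover $D$ by finitely many balls of radius $R_0$. The left side of \eqref{surv} is then at most $CR^{-\alpha p}r^{ap}$. Since $a\le\alpha+d/p$, (iii) follows.
\end{proof}

\subsection{Estimates of averages of solutions}

\begin{lemma}\label{key}
Let $a<\fa(p)$, $2^{j+1}\le R$ and $|t-s|\le R^\alpha$. Then
$$
\|1_{E_j}P^D_{t,s}f\|_p\le C\,\frac{R^\alpha}{|t-s|+2^{j\alpha}}\Big(\frac{2^j}R\Big)^{a}\sum_{n\le d}R^n\|D^nf\|_p .
$$
\end{lemma}

\begin{proof}
We may assume $R=1$ and $s>t$. Tile $\bR^d$ by cubes $Q$ of diameter $1$. Let $\phi_Q$ be translates of one function in $C_c^\infty$, with $0\le\phi_Q\le1$ and $\phi_Q=1$ on $Q$. We repeatedly use the Sobolev inequality $\sum_Q\|\phi_Qw\|_\infty^p\le C\|w\|^p_{H^d_p}$. It shows that $F:=\sum_Q\|\phi_Qf\|_\infty\phi_Q$ satisfies $|f|\le F$ and $\|F\|_{H^{d+2}_p}\le C\|f\|_{H^d_p}$.

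The function $P^D_{t,r}1$ decreases in $r\geq t$, so $(r-t)P^D_{t,r}1\le2\pi_1(t,\cdot)$ for $r\le t+1$. Also $2^{j\alpha}\le C\pi_1$ on $E_j$ by Lemma \ref{exits}(i). Fix $a'\in(a,\fa(p))$. By \eqref{surv},
\begin{equation}\label{eta}
\sup_Q\|1_{Q\cap E_j}P^D_{t,r}1\|_p\le\eta(r-t),\qquad\eta(h):=\frac{C2^{ja'}}{h+2^{j\alpha}} .
\end{equation}

Put $v(r):=P_{r,s}F$ for $r\in[t,s]$, so that $\partial_rv=-L_rv$. The function $W:=(1-\phi_Q)v$ is nonnegative, vanishes on $Q$, and satisfies
$$
(\partial_r+L_r)W=\phi_QL_rv-L_r(\phi_Qv).
$$
Let $M_Q(r)$ be the supremum norm of the right side. Since $\|L_rw\|_\infty\le C\|w\|_{C^2}$ and $\|L_rv\|_{H^d_p}\le C\|v\|_{H^{d+2}_p}$, we have $\sum_QM_Q(r)^p\le C\|F\|^p_{H_p^{d+2}}$.

Start the process at $x\in Q\cap D$ at time $t$. Dynkin's formula for $W$, stopped at time $s$ or on leaving $D$, and the inequality $W\ge0$ give
$$
P^D_{t,s}((1-\phi_Q)F)(x)\le\int_t^sM_Q(r)P^D_{t,r}1(x)\,dr .
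$$
Also $P^D_{t,s}(\phi_QF)\le\|\phi_QF\|_\infty P^D_{t,s}1$. Take the norm in $L_p(Q\cap E_j)$, and then in $\ell_p$ over $Q$. By \eqref{eta} and Minkowski's inequality,
$$
\|1_{E_j}P^D_{t,s}F\|_p\le C\Big(\eta(s-t)+\int_0^1\eta(h)\,dh\Big)\|F\|_{H_p^{d+2}} .
$$
Finally, $\int_0^1\eta\le C|j|2^{ja'}\le C2^{ja}$ and $s-t+2^{j\alpha}\le2$. The lemma follows.
\end{proof}

\begin{prop}\label{avg}
If $a\in I_0$, $\lambda\ge0$ and $f\in C_c^\infty(\bR\times D)$, then
$$
\|\cG_\lambda f\|_{\bV^{-d}_{p,a}}\le C\|f\|_{\bV^d_{p,a-\alpha}} .
$$
\end{prop}

\begin{proof}
Choose $a_1\in(a,\fa(p))$ and $a_2\in(\alpha-a,\fa(p'))$. Then $a_1+a_2>\alpha$. Let $g\in C_c^\infty(\bR\times D)$, $f_k:=\zeta_kf$ and $g_j:=\zeta_jg$. First suppose $j\le k$.

If $0<t-s\le2^{(k+1)\alpha}$, Lemma \ref{key} with $R=2^{k+1}$ gives
$$
\|1_{E_j}P^D_{t,s}f_k(s)\|_p\le\frac{C2^{k\alpha}}{t-s+2^{j\alpha}}\,2^{-(k-j)a_1}\|\Lambda_k^df_k(s)\|_p .
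$$

If $t-s=R^\alpha>2^{(k+1)\alpha}$, divide $[s,t]$ into four equal parts by $t>t_1>t_2>t_3>s$. As positive kernels,
$$
1_{E_j}P^D_{t,s}1_{E_k}\le\big(1_{E_j}P^D_{t,t_1}P_{t_1,t_2}\big)\big(P_{t_2,t_3}P^D_{t_3,s}1_{E_k}\big).
$$
By Lemmas \ref{key} and \ref{dens}, the first factor has norm at most $C(2^j/R)^{a_1}$ on $L_p$. The adjoint of the second factor is $1_{E_k}P^D_{s,t_3}P_{t_3,t_2}$. By the same lemmas, its norm on $L_{p'}$ is at most $C(2^k/R)^{a_2}$.

These bounds are integrable in $t-s$, because $a_1+a_2>\alpha$. Young's inequality in time gives
$$
|(\cG_\lambda f_k,g_j)|\le C(1+k-j)2^{-(k-j)(a_1-a)}\,\mathsf f_k\mathsf g_j,
$$
where $\mathsf f_k:=2^{k(\alpha-a)}\|\Lambda^d_kf_k\|_{L_p(\bR^{1+d})}$ and $\mathsf g_j:=2^{ja}\|\Lambda_j^dg_j\|_{L_{p'}(\bR^{1+d})}$. For $j>k$, the same argument for $\cG^*_\lambda$ and $p'$ gives the bound $C(1+j-k)2^{-(j-k)(a_2-\alpha+a)}\mathsf f_k\mathsf g_j$. Summing over $j$ and $k$, we obtain $|(\cG_\lambda f,g)|\le C\|f\|_{\bV^d_{p,a-\alpha}}\|g\|_{\bV^d_{p',-a}}$.
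\end{proof}

\section{Higher order estimates}\label{sec high}

For a sequence $u=(u_k)$ write $[u]_{p,a,\gamma}:=(\sum_k2^{-kap}\|\Lambda_k^\gamma u_k\|_p^p)^{1/p}$.

\begin{lemma}\label{tail}
Let $a>-b(p')$ and $\ep>0$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\gamma\le a$;
\item $D$ is convex and $\gamma<a+1/p'$;
\item $L_t$ is smooth.
\end{enumerate}
Let $u_k,g_k\in C_c^\infty$ be supported in $E_k$, with only finitely many of them nonzero. Then, uniformly in $t$,
$$
\sum_{j\ge k+3}|(L_tu_k,g_j)|\le C[u]_{p,a,\gamma+\ep}\,[g]_{p',\alpha-a,-\gamma}.
$$
\end{lemma}

\begin{proof}
Let $\nu^j(dy):=\chi(2^{-j}y)\nu_t(dy)$, where $\chi$ is smooth and radial, $0\le\chi\le1$, $\chi=0$ on $B_{1/8}$ and $\chi=1$ outside $B_{1/4}$. If $j\ge k+3$, then $\operatorname{dist}(E_j,E_k)\ge2^{j-2}$. Hence $(L_tu_k,g_j)=(\nu^j*u_k,g_j)$.

\textbf{1.} We start with (a), using a reproducing formula with compactly supported kernels (cf. \cite{Ry}). For a kernel $\eta$ write $\eta_l(x):=2^{-ld}\eta(2^{-l}x)$. Fix a large integer $M$ and a radial $\Phi\in C_c^\infty(B_{1/8})$ with $\hat\Phi=1+O(|\xi|^{4M})$. By the Paley--Wiener theorem, $\Phi_{-1}-\Phi=\Delta^M\varphi$ for a radial $\varphi\in C_c^\infty(B_{1/8})$. Put $\psi:=\Delta^M(\Phi_{-1}+\Phi)$. Then $\hat\varphi$ and $\hat\psi$ are $O(|\xi|^{2M})$, and $\varphi_l*\psi_l=\Phi_{l-1}*\Phi_{l-1}-\Phi_l*\Phi_l$. So for every $j$,
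\begin{equation}\label{repr}
\delta_0=\Phi_j*\Phi_j+\sum_{l\le j}\varphi_l*\psi_l .
\end{equation}

Suppose $\eta\in C_c^\infty$ and $\hat\eta=O(|\xi|^M)$ with $M>|\beta|+d+1$. Then $|(\delta^2-\Delta)^{\beta/2}\eta|\le C(1+|x|)^{-d-1}$ uniformly in $\delta\in(0,1]$, because the Fourier transform of this function has $d+1$ uniformly integrable derivatives. Taking $\delta=2^{l-j}$, we get
\begin{equation}\label{maxi}
|\eta_l*w|\le C2^{(j-l)\beta}\cM(\Lambda_j^{-\beta}w),\qquad l\le j .
\end{equation}
This also holds for $\eta=\Phi$ and $l=j$. Define
$$
v_k:=1_{\tilde E_k}\cM(\Lambda_k^{\gamma+\ep}u_k),\qquad w_j:=2^{j(a-\alpha)}1_{\tilde E_j}\cM(\Lambda_j^{-\gamma}g_j).
$$
Since the sets $\tilde E_j$ have bounded overlap,
\begin{equation}\label{vw}
\Big\|\sum_k2^{-ka}v_k\Big\|_p\le C[u]_{p,a,\gamma+\ep},\qquad\Big\|\sum_jw_j\Big\|_{p'}\le C[g]_{p',\alpha-a,-\gamma}.
\end{equation}

For $l\le j$, the function $\psi_l*g_j$ is supported in $\tilde E_j$, and similarly for the other convolutions below. So \eqref{maxi} gives
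\begin{align}
|\psi_l*g_j|&\le C2^{j\alpha}2^{-ja}2^{(j-l)\gamma}w_j\quad(l\le j),&|\Phi_j*g_j|&\le C2^{j\alpha}2^{-ja}w_j,\label{gb}\\
|\varphi_l*u_k|&\le C2^{-(k-l)(\gamma+\ep)}v_k\quad(l\le k),&|\Phi_k*u_k|&\le Cv_k.\label{ub}
\end{align}
Let $A_l$ denote averaging over centered balls of radius $2^l$. For $l>k$ and $\eta\in\{\Phi,\varphi\}$, expand $u_k$ by \eqref{repr} at the level $k$. By the cancellation of $\psi$, we have $|\eta_l*\psi_i|\le C2^{-(l-i)M}2^{-ld}1_{B_{2^l}}$ for $i\le k$. Also $|\eta_l*\Phi_k|\le C2^{-ld}1_{B_{2^l}}$. Together with \eqref{ub}, this yields
\begin{equation}\label{ub2}
|\eta_l*u_k|\le CA_lv_k,\qquad l>k .
\end{equation}

Now \eqref{repr} gives
\begin{equation}\label{expand}
(\nu^j*u_k,g_j)=(\nu^j*\Phi_j*u_k,\Phi_j*g_j)+\sum_{l\le j}(\nu^j*\varphi_l*u_k,\psi_l*g_j).
\end{equation}
Since $\gamma\le a$,
\begin{equation}\label{weights}
2^{-ja}2^{(j-l)\gamma}\le
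\begin{cases}
2^{-la},&k<l\le j,\\
2^{-ka}2^{(k-l)\gamma},&l\le k\le j.
\end{cases}
\end{equation}
Combining \eqref{gb}--\eqref{weights}, we obtain
$$
\sum_{j\ge k+3}|(L_tu_k,g_j)|\le C\int\Big(\sup_j2^{j\alpha}\nu^j*U\Big)\sum_jw_j\,dx,
$$
where
$$
U:=\sum_k2^{-ka}\Big(v_k+\sum_{m\ge1}2^{-ma}A_{k+m}v_k\Big).
$$
The supremum is at most $C\int\cM_\omega U\,\mu_t(d\omega)$, where $\cM_\omega$ is the one-dimensional maximal operator in the direction $\omega$. Its $L_p$ norm is therefore at most $C\|U\|_p$. In view of \eqref{vw}, it remains to show that
\begin{equation}\label{U}
\|U\|_p\le C\Big\|\sum_k2^{-ka}v_k\Big\|_p .
\end{equation}

\textbf{2.} Choose $b$ as in Lemma \ref{thin}(i), with $p'$ in place of $p$, such that $a+b>0$. For $0\le h\in L_{p'}$ put $S_mh:=\sup_k1_{\tilde E_k}A_{k+m}h$. If $S_mh(x)>y>0$, then $x$ is the center of a ball of some radius $r$ on which the mean of $h$ exceeds $y$, and $0<\rho(x)\le4\cdot2^{-m}r$. These radii are bounded. Vitali's lemma selects disjoint balls $B^i$ among these balls, of radii $r_i$, such that
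$$
\{S_mh>y\}\subset\bigcup_i\big(5B^i\cap\{0<\rho\le8\cdot2^{-m}r_i\}\big).
$$
By Lemma \ref{thin}(i), $|\{S_mh>y\}|\le C2^{-mbp'}|\{\cM h>y\}|$. Hence $\|S_mh\|_{p'}\le C2^{-mb}\|h\|_{p'}$. Since
$$
\sum_k2^{-ka}(A_{k+m}v_k,h)\le\Big(\sum_k2^{-ka}v_k,S_mh\Big)
$$
and $\sum_m2^{-m(a+b)}<\infty$, we get \eqref{U}. This settles case (a).

\textbf{3.} In case (c), choose $n\geq0$ with $\gamma-2n\le a$, and take $M$ large compared with $n$. Write $\psi=\Delta^n\tilde\psi$ with $\tilde\psi:=\Delta^{M-n}(\Phi_{-1}+\Phi)$. In the sum in \eqref{expand}, move $\Delta^n$ onto $\nu^j$. This replaces $\psi$ by $\tilde\psi$, which also satisfies \eqref{gb}. It replaces $\nu^j$ by $4^{nl}\Delta^n\nu^j$, whose density is bounded in absolute value by
$$
C2^{-2n(j-l)}1_{|y|\ge2^{j-3}}|y|^{-d-\alpha}.
$$
With the additional factor $2^{-2n(j-l)}$ on its left side, \eqref{weights} is again true. The rest of the argument is unchanged.

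\textbf{4.} In case (b) we use the following observation from \cite{RV,DR}: for $x\in\tilde E_j$,
\begin{equation}\label{convex}
\nu^j\{y:x+y\in\tilde E_k\}\le C2^{-j\alpha}2^{k-j}.
\end{equation}
This is trivial if $j\le k+5$. Otherwise, fix a direction $\omega$ and let $r_0$ be the first $r>0$, if any, with $\rho(x+r\omega)=2^{k+2}$. Then $r_0\ge2^{j-3}$. Since $\rho$ is concave on $D$, the ray has left $D$ by $r=r_0(1+2^{k-j+5})$. Integrating $r^{-1-\alpha}$ between these two values proves \eqref{convex}.

Interpolation between $L_1$ and $L_\infty$ shows that $w\mapsto1_{\tilde E_j}\nu^j*(1_{\tilde E_k}w)$ has norm at most $C2^{-j\alpha}2^{-(j-k)/p'}$ on $L_p$. Let $\chi_j$ be supported in $\tilde E_j$ and equal to $1$ on $E_j$, with $|D^n\chi_j|\le C2^{-jn}$. Put $Tw:=\chi_j\,\nu^j*(\chi_kw)$. Then
$$
\|\Lambda_j^\gamma T\Lambda_k^{-\gamma}\|_{L_p\to L_p}\le C2^{-j\alpha}2^{(j-k)(\gamma_+-1/p')}.
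$$
For integers $\gamma\ge0$ this follows from the Leibniz rule. For integers $\gamma<0$ it follows from the Leibniz rule applied to $T^*$. Complex interpolation between consecutive integers gives the general case. After the weights are inserted, the factor in the double sum is $2^{(j-k)(\gamma_+-1/p'-a)}$. It is summable, because $\gamma<a+1/p'$ and $a>-b(p')\ge-1/p'$.
\end{proof}

Put $I:=(-b(p'),\alpha+b(p))$. This interval contains $I_0$, and $0\in\bar I$. In cases (a), (b) and (c), respectively, define
$$
J(a):=[a-2\alpha,a],\qquad J(a):=(a-2\alpha-1/p,\ a+1/p'),\qquad J(a):=\bR .
$$
Assumption \ref{ass} says that $a\in I_0$ and $\gamma\in J(a)$. If $a\in I$ and $\gamma\in J(a)$, then Lemma \ref{tail} applies both to $(p,a,\gamma)$ and to the dual parameters.

\begin{lemma}\label{reg}
Let $a\in I$ and $\gamma,\gamma'\in J(a)$.
\begin{enumerate}[(i)]
\item $L_t$ extends from $C_c^\infty(D)$ to an operator $V^{\gamma+\alpha}_{p,a}\to V^\gamma_{p,a-\alpha}$, bounded uniformly in $t$. Moreover, $(L_tu,\phi)=(u,L_t\phi)$ for $\phi\in C_c^\infty(D)$.
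\item Let $\lambda\ge0$ and $f\in\bV^\gamma_{p,a-\alpha}$. If $u\in\bV^{\gamma'+\alpha}_{p,a}$ satisfies \eqref{weak}, then $u\in\bV^{\gamma+\alpha}_{p,a}$ and
\begin{equation}\label{boot}
\|u\|_{\bV^{\gamma+\alpha}_{p,a}}\le C\big(\|f\|_{\bV^\gamma_{p,a-\alpha}}+\|u\|_{\bV^{\gamma'+\alpha}_{p,a}}\big).
\end{equation}
\item If, in addition, $\gamma$ is an interior point of $J(a)$, then the last norm in \eqref{boot} can be replaced by $\|u\|_{\bV^{-N}_{p,a}}$ for any $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in C_c^\infty(D)$ we have
\begin{equation}\label{split}
\zeta_jL_tu=\zeta_jL_t(\tilde\zeta_ju)+T_ju,\qquad T_ju:=\zeta_j\sum_{|k-j|\ge3}L_t(\zeta_ku).
\end{equation}
Suppose $\ep:=\gamma'+\alpha-\gamma>0$, and test the sequence $(T_ju)$ by duality. For the terms $k\le j-3$ use Lemma \ref{tail} with $(p,a,\gamma)$. For the terms $k\ge j+3$ use it with $(p',\alpha-a,-\gamma'-\alpha)$, exchanging the two sequences. This gives
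\begin{equation}\label{Tj}
[(T_ju)]_{p,a-\alpha,\gamma}\le C\|u\|_{V^{\gamma'+\alpha}_{p,a}}.
\end{equation}
By Lemma \ref{whole}(i) and scaling, $\|\Lambda_j^\gamma(\zeta_jL_tw)\|_p\le C2^{-j\alpha}\|\Lambda_j^{\gamma+\alpha}w\|_p$. Together with \eqref{Tj} for $\gamma'=\gamma$, this proves the boundedness in (i). The same bound for the dual parameters shows that $L_t\phi\in(V^{\gamma+\alpha}_{p,a})^*$. The identity in (i) follows by density. Also \eqref{split} and \eqref{Tj} extend to all $u\in V^{\gamma'+\alpha}_{p,a}$.

For (ii) we may assume, by iteration, that $\gamma\le\gamma'+\alpha/2$. Write $\delta_yw:=w(\cdot+y)-w$. As in \cite{CKR},
$$
[L_t,\zeta]w=wL_t\zeta+\int(\delta_y\zeta)(\delta_yw)\,\nu_t(dy).
$$
If all derivatives of $\zeta$ are bounded, then $L_t\zeta$ is a multiplier on $H^\gamma_p$, and $\delta_y\zeta$ is a multiplier of norm at most $C(1\wedge|y|)$. Also $\|\delta_yw\|_{H^\gamma_p}\le C(1\wedge|y|^{\alpha/2})\|w\|_{H_p^{\gamma+\alpha/2}}$. Since $1+\alpha/2>\alpha$, scaling gives
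\begin{equation}\label{comm}
\|\Lambda_j^\gamma[L_t,\zeta_j]w\|_p\le C2^{-j\alpha}\|\Lambda_j^{\gamma+\alpha/2}w\|_p .
\end{equation}
By \eqref{weak} and \eqref{split}, in the sense of distributions on $\bR^{1+d}$,
$$
(\partial_t-L_t+\lambda+2^{-j\alpha})(\zeta_ju)=F_j:=\zeta_jf+2^{-j\alpha}\zeta_ju-[L_t,\zeta_j](\tilde\zeta_ju)+T_ju .
$$
Lemma \ref{whole}(ii), rescaled, gives
$$
\|\Lambda_j^{\gamma+\alpha}(\zeta_ju)\|_{L_p(\bR^{1+d})}\le C2^{j\alpha}\|\Lambda_j^\gamma F_j\|_{L_p(\bR^{1+d})}.
$$
Multiply by $2^{-ja}$, take the $\ell_p$ norm, and use \eqref{Tj} and \eqref{comm}. This proves (ii).

For (iii), use (ii) with some $\gamma'<\gamma$. Then absorb by means of the interpolation inequality $\|u\|_{\bV^{\gamma'+\alpha}_{p,a}}\le\ep\|u\|_{\bV^{\gamma+\alpha}_{p,a}}+C(\ep)\|u\|_{\bV^{-N}_{p,a}}$.
\end{proof}

\section{Proof of Theorems \ref{thm par} and \ref{thm ell}}\label{sec proof}

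The averaged estimate of Proposition \ref{avg} has order $-d$, which need not be an order where Lemma \ref{reg} applies. We bridge this gap by moving the weight and the order together.

\begin{prop}\label{green}
Let $a\in I_0$, $\gamma\in J(a)$, $\lambda\ge0$ and $f\in C_c^\infty(\bR\times D)$. Then $u=\cG_\lambda f$ satisfies \eqref{weak} and
\begin{equation}\label{Gest}
\|\cG_\lambda f\|_{\bV^{\gamma+\alpha}_{p,a}}\le C\|f\|_{\bV^\gamma_{p,a-\alpha}} .
\end{equation}
\end{prop}

\begin{proof}
Until the last step, assume $\lambda>0$.

\textbf{1.} We show that $u\in\bV^{\gamma+\alpha}_{p,a}$. By Lemma \ref{reg}(ii) with $\gamma'=a-\alpha$, it suffices to show that $u\in\bV^a_{p,a}$. We know that $u\in L_p(\bR\times D)=\bV^0_{p,0}$, so assume $a\ne0$.

Choose $a_1\in I_0$ with $0<a/a_1<1$. Then $a_1+d>0$ by Lemma \ref{thin}(ii), and $u\in\bV^{-d}_{p,a_1}$ by Proposition \ref{avg}. Choose $n$ so large that the number $\ep$ defined by $(1-\ep)^n=1-a/a_1$ satisfies $\ep(a_1+d)\le\alpha$. Put $c_i:=(1-(1-\ep)^i)a_1$. Then $c_0=0$, $c_n=a$, and $c_i\in I$ for $i\ge1$.

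Suppose $u\in\bV^{c_i}_{p,c_i}$. The interpolation inequality for Bessel potentials and H\"older's inequality give $u\in\bV^\beta_{p,c_{i+1}}$, where
$$
\beta=(1-\ep)c_i-\ep d=c_{i+1}-\ep(a_1+d).
$$
Both $\beta-\alpha$ and $c_{i+1}-\alpha$ lie in $[c_{i+1}-2\alpha,c_{i+1}]\subset J(c_{i+1})$. So Lemma \ref{reg}(ii) gives $u\in\bV^{c_{i+1}}_{p,c_{i+1}}$. The claim follows by induction.

\textbf{2.} Let $\gamma$ be an interior point of $J(a)$. Step 1, Lemma \ref{reg}(iii) and Proposition \ref{avg} give
$$
\|\cG_\lambda f\|_{\bV^{\gamma+\alpha}_{p,a}}\le C\|f\|_{\bV^N_{p,a-\alpha}},\qquad N:=|\gamma|+\alpha+d .
$$
The same argument for reversed time and the dual parameters gives $\|\cG^*_\lambda g\|_{\bV^{-\gamma}_{p',\alpha-a}}\le C\|g\|_{\bV^N_{p',-a}}$. By duality,
$$
\|\cG_\lambda f\|_{\bV^{-N}_{p,a}}\le C\|f\|_{\bV^\gamma_{p,a-\alpha}}.
$$
A second application of Lemma \ref{reg}(iii) proves \eqref{Gest}.

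\textbf{3.} The endpoints in case (a) remain. For $\gamma=a$, combine \eqref{boot} for $\gamma'=a-\alpha/2$ with Step 2 for $\gamma'$. The case $\gamma=a-2\alpha$ is dual to this one.

\textbf{4.} As $\lambda\downarrow0$, the functions $\cG_\lambda f$ converge to $\cG_0f$ pointwise and boundedly. By \eqref{Gest}, they also converge weakly in $\bV^{\gamma+\alpha}_{p,a}$. So \eqref{weak} and \eqref{Gest} hold for $\lambda=0$ as well.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm par}.}

\textbf{1.} Existence. By Proposition \ref{green}, $\cG_0$ extends to a bounded operator $L_p(\bR;\cY)\to L_p(\bR;\cX)$, and its values satisfy \eqref{weak}. If $F=0$ for $t<0$, then $\cG_0F=0$ for $t<0$. Put
$$
w(t):=\sum_j\tilde\zeta_j\exp(-t2^{-j\alpha}\Lambda_j^\alpha)(\zeta_ju_0).
$$
We use the trace inequality \cite[1.14.5]{Tri}
$$
\int_0^\infty\|\exp(-t\Lambda_0^\alpha)g\|^p_{H_p^{\gamma+\alpha}}dt\le C\|g\|^p_{B^{\gamma+\alpha-\alpha/p}_{p,p}} .
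$$
After scaling and summation in $j$, it bounds $\|w\|_{L_p((0,\infty);\cX)}+\|w_t\|_{L_p((0,\infty);\cY)}$ by a constant times the norm of $u_0$. Also $w(0)=u_0$. Therefore
$$
u:=w+\cG_0\big(1_{(0,T)}(f-w_t+L_tw)\big)
$$
solves \eqref{par} and satisfies the required bound in $L_p((0,T);\cX)$. The bound for $u_t=L_tu+f$ follows from Lemma \ref{reg}(i).

\textbf{2.} Uniqueness. Let $u\in L_p((0,T);\cX)$ be a solution with zero data. Take $g\in C_c^\infty((0,T)\times D)$ and put $v:=\cG_0^*g$. By Proposition \ref{green} and Lemma \ref{reg}(i) for the dual parameters,
$$
v\in L_{p'}(\bR;\cY^*),\qquad v_t=-L_tv-g\in L_{p'}(\bR;\cX^*).
$$
Moreover, $v=0$ for $t\ge T_1$, for some $T_1<T$. Multiply $v$ by $\sum_{|j|\le n}\zeta_j$, cut it off for large $|x|+|t|$, and mollify. This produces $v_n\in C_c^\infty((-\infty,T)\times D)$ with $v_n\to v$ and $\partial_tv_n\to v_t$ in the two spaces above. Testing the equation with $v_n$ and letting $n\to\infty$, we get $(u,g)=0$. Hence $u=0$. \qed

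\medskip
\noindent\textbf{Proof of Theorem \ref{thm ell}.}

Let $\lambda>0$, $f,g\in C_c^\infty(D)$ and $0\ne\eta\in C_c^\infty((0,\infty))$. By dominated convergence,
\begin{equation}\label{limit}
\|\eta\|_{L_2}^2(G_\lambda f,g)=\lim_{n\to\infty}n^{-1}\big(\cG_\lambda(\eta(t/n)f),\eta(t/n)g\big).
\end{equation}
So \eqref{Gest} gives $\|G_\lambda f\|_\cX\le C\|f\|_\cY$. By Dynkin's formula and the symmetry of $G_\lambda$, the function $u=-G_\lambda f$ solves \eqref{ell}. To reach $\lambda=0$, write $f$ as a difference of nonnegative test functions, and use monotone convergence and weak compactness in $\cX$. Existence for general $f\in\cY$ follows by density. The bound for $\lambda u=Lu-f$ follows from Lemma \ref{reg}(i).

For uniqueness, let $g\in C_c^\infty(D)$ and $v:=G_\lambda g$. Then $v\in\cY^*$ and $\lambda v=Lv+g\in\cX^*$. As above, there are $v_n\in C_c^\infty(D)$ with $v_n\to v$ in $\cY^*$ and $\lambda v_n\to\lambda v$ in $\cX^*$. Testing the homogeneous equation with $v_n$ gives $(u,g)=0$. \qed

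\begin{remark}
If $D$ is bounded, then \eqref{limit} also holds for $\lambda=0$. Thus a parabolic estimate for $\cG_0$ that is uniform in $T$ implies \eqref{est}. Hence \eqref{range} is optimal for the parabolic equation too.
\end{remark}

\section{Proof of Theorems \ref{thm range} and \ref{thm sharp}}\label{sec range}

\subsection{Lower bounds for the survival exponent}

\begin{lemma}\label{iter}
Let $\beta\in(0,\alpha)$ and $\vartheta\in(0,1)$. Suppose that whenever $z\in\partial D$, $x\in D$ and $|x-z|\le r\le R_1$, the process started at $x$, at any time and in either direction, has a stopping time $\sigma$ with
$$
\bE\sigma\le C_0r^\alpha,\qquad\bE\big[(|X_\sigma-z|\vee r)^\beta;\ \sigma<\tau_D\big]\le\vartheta r^\beta .
$$
Then $\pi_R\le C(\rho/R)^\beta$ for $R\le R_1$.
\end{lemma}

\begin{proof}
Fix $z$, $R$, a direction of time and $r_0>0$. For $x\in D$ put $r:=|x-z|\vee r_0$. Let $N<\infty$ be the supremum of $R^{\beta-\alpha}r^{-\beta}\bE[\tau_D\wedge R^\alpha]$ over $x$ and the starting time. If $r\ge R$, this quantity is at most $1$. If $r<R$, the strong Markov property gives
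$$
\bE[\tau_D\wedge R^\alpha]\le C_0r^\alpha+N\vartheta R^{\alpha-\beta}r^\beta .
$$
Hence $N\le\max\{1,C_0/(1-\vartheta)\}$. Now let $r_0\to0$, and take for $z$ a nearest boundary point to $x$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm range}.}

For bounded $D$ it suffices to verify \eqref{surv} for small $R$, by Lemma \ref{thin}(iii). A ball of radius $R$ that meets $\{0<\rho\le R\}$ lies in $B_{3R}(z)$ for some $z\in\partial D$.

(i) Let $0<\beta<\alpha/2$, $M\ge2$ and $\delta\le1/M$. For $|x-z|\le r\le R_0/M$, let $\sigma$ be the exit time from $D\cap B_{Mr}(z)$. By flatness at the scale $Mr$, this set lies in a slab $\{-r<(y-z)\cdot n<Mr\}$. So $\bE\sigma\le CM^{\alpha/2}r^\alpha$ by Lemma \ref{exits}(iii).

Take a smooth $\phi\ge0$ that vanishes on $B_{Mr/2}(z)$ and equals $|y-z|^\beta$ outside $B_{Mr}(z)$. By scaling we can arrange that $|L_t\phi|\le C(Mr)^{\beta-\alpha}$ on $B_{Mr}(z)$. Dynkin's formula gives
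$$
\bE[|X_\sigma-z|^\beta;\ \sigma<\tau_D]\le\bE\phi(X_\sigma)\le CM^{\beta-\alpha/2}r^\beta,
$$
with $C=C(d,\alpha,K,\beta)$. For large $M$, Lemma \ref{iter} yields $\pi_R\le C(\rho/R)^\beta$.

By flatness, $\partial D\cap B_r(z)$ is covered by $C(d)\delta^{1-d}$ balls of radius $\delta r$ centered on $\partial D$. Let $\ep'>0$, and take $\delta$ so small that $C(d)\le\delta^{-\ep'}$. Iterating the covering, we obtain $|B_{3R}(z)\cap\{0<\rho\le r\}|\le CR^d(r/R)^{1-\ep'}$ for small $R$. Thus $\fa(p)\ge\beta+(1-\ep')/p$, which proves (i).

(ii) We must show that $\fa(p)\ge\alpha/2+1/p$ for all $p$. For $C^1$ sets this follows from (i). Let $D$ be convex. A supporting hyperplane at a nearest boundary point and Lemma \ref{exits}(ii), (iii) give $\pi_R\le C(\rho/R)^{\alpha/2}$ for $\rho\le R$. Almost every level set of $\rho$ in $D$ is the boundary of a convex set, so its part in $B_R(z)$ has area at most $CR^{d-1}$. The coarea formula gives $|B_R(z)\cap\{0<\rho\le r\}|\le CrR^{d-1}$, and the claim follows.

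(iii) \textbf{1.} We first show that $\pi_R\le C(\rho/R)^\beta$ for some $\beta>0$ and small $R$. The density of $X_h-x$ is at least $ch^{-d/\alpha}$ on $B_{ch^{1/\alpha}}$, by scaling and by its continuity and positivity at the origin. Also $|B_r(z)\setminus D|\ge cr^d$ for small $r$. Hence, for $|x-z|\le r$ and $\sigma:=Mr^\alpha$ with a suitable $M$, we have $\bP(\sigma<\tau_D)\le1-c$. Lemma \ref{dens} gives $\bE(|X_\sigma-z|\vee r)^{\alpha/2}\le(Cr)^{\alpha/2}$. By the Cauchy--Schwarz and Jensen inequalities, for $\beta\le\alpha/4$,
$$
\bE[(|X_\sigma-z|\vee r)^\beta;\ \sigma<\tau_D]\le(1-c)^{1/2}C^\beta r^\beta .
$$
So Lemma \ref{iter} applies when $\beta$ is small.

\textbf{2.} For $p=2$ we use the translation method of \cite{Sav,BN}. After a rotation and a scaling, $R=1$ and $D$ agrees in $B_4(z)$ with a Lipschitz epigraph $\Omega=\{x^d>\phi(x')\}$. Take $0\le f\in C_c^\infty(\bR^d)$ with $f=1$ on $B_4(z)$, and let $u$ be the potential $G_1f$ for the set $\Omega$. By Lemma \ref{exits}(ii), $\pi_1\le Cu$ on $D\cap B_3(z)$.

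Let $\cE(v,w):=((1-L)v,w)$, and let $\mathcal F$ be the closure of $C_c^\infty(\Omega)$ in $H_2^{\alpha/2}$. Then $u\in\mathcal F$ and $\cE(u,v)=(f,v)$ for all $v\in\mathcal F$; see \cite[Section 4.4]{FOT}. Write $w_r:=w(\cdot-re_d)$. For $r>0$ we have $u_r\in\mathcal F$. So $v:=u-u_r$ satisfies
$$
\cE(v,v)=2\cE(u,u-u_r)=2(f-f_{-r},u)\le Cr .
$$
On $\Sigma_r:=\{0<x^d-\phi(x')<r\}$ we have $v=u$ and $v_r=0$. By Plancherel's theorem,
$$
\int_{\Sigma_r}u^2\,dx\le\|v-v_r\|_2^2\le Cr^\alpha\cE(v,v)\le Cr^{1+\alpha}.
$$
Therefore the integral of $\pi_1^2$ over $B_3(z)\cap\{0<\rho\le r\}$ is at most $Cr^{1+\alpha}$.

\textbf{3.} The last set has measure at most $Cr$. For $p\le2$, H\"older's inequality gives $\fa(p)\ge\alpha/2+1/p$. For $p\ge2$, Steps 1 and 2 give $p\fa(p)\ge1+\alpha+\beta(p-2)$. Inserting these bounds into the definition of $\theta_\pm$ proves (iii). \qed

\subsection{Necessity}

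Since $G$ is symmetric, \eqref{est} holds for $(D,L)$ with the parameters $(p,a,\gamma)$ if and only if it holds with the dual parameters.

We need the uniform boundary Harnack principle for $\Delta^{\alpha/2}$ \cite[Theorem 1]{BKK}, in the following form. Let $U\subset B_{4r}(\xi)$ be open, and let $u_i(x)=\bE_xg_i(X_{\tau_U})$ for $i=1,2$, where the $g_i\ge0$ vanish on $B_{4r}(\xi)$. Then
\begin{equation}\label{BHP}
u_1(x)u_2(y)\le C(d,\alpha)\,u_1(y)u_2(x),\qquad x,y\in U\cap B_{2r}(\xi).
\end{equation}
We also use the Ikeda--Watanabe formula $\bP_x(X_{\tau_U}\in A)=\bE_x\int_0^{\tau_U}\nu(A-X_h)\,dh$, valid when $\operatorname{dist}(A,U)>0$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm sharp}(i).}

Sufficiency is contained in Theorem \ref{thm ell}. Assume that \eqref{est} holds. By duality it is enough to show that $a<\fa(p)$, and we may assume $a\ge0$.

\textbf{1.} Fix $z\in\partial D$, $R<\operatorname{diam}D$ and a ball $B\subset D\cap B_R(z)$ of radius $\kappa R$. Let $f\ge0$ be a rescaled fixed bump function, supported in $\frac12B$ and equal to $1$ on $\frac14B$. Put $u:=Gf$ and $c_1:=\kappa/16$. Then $\|u\|^p_\cX\le CR^{d+(\alpha-a)p}$. Moreover, $u=0$ on $D^c$, and $u(x)=\bE_xu(X_{\tau_U})$ for every bounded open $U\subset D\setminus\frac12\bar B$. The Poisson formula for balls gives the Harnack inequality
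\begin{equation}\label{harnack}
u(x)\le Cu(y)\qquad\text{if }0<\rho(x)\le2c_1R\text{ and }|y-x|\le\rho(x)/2 .
\end{equation}
Let $0\le\eta\in C_c^\infty(B_{1/4})$ have integral $1$. For $2^j\le2c_1R$, inequality \eqref{harnack} gives $u\le C\eta_j*(\tilde\zeta_ju)$ on $\{2^{j-1}<\rho\le2^j\}$. Also $\|\eta_j*w\|_p\le C\|\Lambda_j^{\gamma+\alpha}w\|_p$. Hence
\begin{equation}\label{S}
S(c_1R)\le CR^{d+(\alpha-a)p},\qquad\text{where }S(r):=\int_{0<\rho\le r}u^p\rho^{-ap}dx .
\end{equation}

\textbf{2.} By Lemma \ref{exits}(i) applied to $\frac14B$, we have $u\ge cR^\alpha$ on $\frac18B$. Let $x\in B_{3R}(z)$ with $0<\rho(x)\le c_1R$, and put $U:=D\cap B_{c_1R}(x)$. The Ikeda--Watanabe formula and Lemma \ref{exits}(ii) give
\begin{equation}\label{lower}
u(x)\ge cR^\alpha\,\bP_x(X_{\tau_U}\in\tfrac18B)\ge c\,\bE_x\tau_U\ge cR^\alpha\pi_R(x).
\end{equation}
With \eqref{S}, this shows that for all $z\in\partial D$ and $R<\operatorname{diam}D$,
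\begin{equation}\label{test}
\int_{B_{3R}(z)\cap\{0<\rho\le c_1R\}}\pi_R^p\,\rho^{-ap}dx\le CR^{d-ap}.
\end{equation}

\textbf{3.} We improve the exponent by hole filling. Let $r\le c_1R/4$ and $\xi\in\partial D$, and choose $A_\xi$ with $B_{\kappa r}(A_\xi)\subset D\cap B_r(\xi)$. Apply \eqref{BHP} with $U=D\cap B_{4r}(\xi)$, $u_1=u$ and $u_2(x)=\bP_x(X_{\tau_U}\notin B_{4r}(\xi))$. The Ikeda--Watanabe formula and Lemma \ref{exits}(i) give $u_2(A_\xi)\ge c$. By \eqref{exit} and Lemma \ref{exits}(iv), $u_2(x)\le Cr^{-\alpha}\bE_x\tau_U\le C\pi_r(x)$ on $D\cap B_{2r}(\xi)$. Thus $u\le Cu(A_\xi)\pi_r$ on that set. By \eqref{test} at the scale $r$, and by \eqref{harnack},
$$
\int_{B_{2r}(\xi)\cap\{0<\rho\le c_1r\}}u^p\rho^{-ap}dx\le Cu(A_\xi)^pr^{d-ap}\le C\int_{B_{\kappa r/2}(A_\xi)}u^p\rho^{-ap}dx .
$$
On the last ball, $c_1r<\rho\le r$. Summing over a maximal $r$-separated set of points $\xi\in\partial D$, we obtain $S(c_1r)\le C(S(r)-S(c_1r))$. That is,
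$$
S(c_1r)\le\frac C{C+1}S(r).
$$
By iteration and \eqref{S}, there is $\delta>0$, independent of $z$ and $R$, such that $S(r)\le C(r/R)^\delta R^{d+(\alpha-a)p}$ for $r\le c_1R$. Now \eqref{lower} gives
$$
\int_{B_{3R}(z)\cap\{0<\rho\le r\}}\pi_R^p\,dx\le CR^{-\alpha p}r^{ap}S(r)\le CR^d(r/R)^{ap+\delta}.
$$
The final bound is trivial for $c_1R<r\le R$. Using Lemma \ref{thin}(iii) if $D$ is bounded, we conclude that $\fa(p)\ge a+\delta/p$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm sharp}(ii).}

Let $D$ be a bounded $C^\infty$ domain such that
$$
D\cap(-2,2)^d=\{x^d>0\}\cap(-2,2)^d,\qquad6e_1+(-2,2)^d\subset D .
$$
Assume that \eqref{est} holds. By duality it suffices to prove that $\gamma\le a$.

Take $0\le\phi\in C_c^\infty((-\frac12,\frac12)^{d-1})$ with $\phi\ne0$. Let $\eta\neq0$ be the $M$-th derivative of a function in $C_c^\infty((1,2))$, where $M$ is large. Take $\chi\in C_c^\infty((-1,1)^d)$ with $\chi=1$ on $(-\frac34,\frac34)^d$. For small $\ep>0$ put
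$$
w(x):=\phi(x')\eta(x^d/\ep),\qquad v:=w(\cdot-6e_1),
$$
and
$$
f:=\chi Lw,\quad f':=Lw-f,\quad g:=\chi(\cdot-6e_1)Lv,\quad g':=Lv-g .
$$
Thus $w$ lives near the flat part of the boundary, $v$ lives in the interior, and lines parallel to $e_1$ join their supports. With $L':=-\sum_{i<d}|D_i|^\alpha$ and $\eta_1:=-|D|^\alpha\eta$, we have
\begin{equation}\label{Lw}
Lw=(L'\phi)(x')\,\eta(x^d/\ep)+\ep^{-\alpha}\phi(x')\,\eta_1(x^d/\ep).
\end{equation}
The vanishing moments of $\eta$ give $|\eta_1^{(n)}(y)|\le C(n)(1+|y|)^{-M-n}$.

\textbf{1.} Upper bound. On $D\cap\operatorname{supp}\chi$ we have $\rho=x^d$, and \eqref{Lw} gives $\rho^n|D^nf|\le C\ep^{-\alpha}(1+\rho/\ep)^{-M}$ for every $n$. Since $\theta>d-1$, we have $(\alpha-a)p>-1$. Hence
$$
\|f\|_\cY^p\le C\ep^{-\alpha p}\int_0^1y^{(\alpha-a)p}(1+y/\ep)^{-Mp}dy\le C\ep^{1-ap}.
$$
Next, $\|v\|_{H^\beta_{p'}}\le C\ep^{1/p'-\beta}$ for integers $\beta$ with $|\beta|\le M$, and by interpolation for all real $\beta$ in that range. Since $g$ is supported in a fixed compact subset of $D$,
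$$
\|g\|_{\cX^*}\le C\|Lv\|_{H_{p'}^{-\gamma-\alpha}}\le C\|v\|_{H^{-\gamma}_{p'}}\le C\ep^{1/p'+\gamma}.
$$
The test functions $\sum_{|j|\le n}\zeta_jf$ converge to $f|_D$ in both $\cY$ and $L_2(D)$. So \eqref{est} implies
\begin{equation}\label{upper}
|(Gf,g)|\le C\ep^{1+\gamma-a}.
\end{equation}

\textbf{2.} Lower bound. Dynkin's formula gives $Gf=-w-Gf'$ and $Gg=-v-Gg'$. Since $(w,g)=0$ and $(f,v)=0$, the symmetry of $G$ yields
$$
(Gf,g)=-(f',Gg)=(Lw,v)+(f',Gg').
$$
Only the jumps parallel to $e_1$ contribute to $(Lw,v)$. So $(Lw,v)=c_0\ep$, with $c_0>0$ independent of $\ep$.

The first term of \eqref{Lw} has squared norm in $H_2^{-\alpha/2}$ at most
$$
C\int_\bR|\xi|^{-\alpha}\ep^2|\hat\eta(\ep\xi)|^2d\xi=C\ep^{1+\alpha}.
$$
The second term, multiplied by $1-\chi$, is $O(\ep^{M-\alpha})$ in $L_2$. Hence $f'$, and likewise $g'$, has norm at most $C\ep^{(1+\alpha)/2}$ in $H_2^{-\alpha/2}$. Since $D$ is bounded, the energy estimate gives
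$$
|(f',Gg')|\le C\|f'\|_{H_2^{-\alpha/2}}\|g'\|_{H_2^{-\alpha/2}}\le C\ep^{1+\alpha}.
$$
Thus $(Gf,g)\ge c_0\ep/2$ for small $\ep$. Comparing with \eqref{upper}, we get $\gamma\le a$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}

Sufficiency follows from Theorems \ref{thm ell} and \ref{thm range}(ii). For $\Delta^{\alpha/2}$ on the unit ball, $\bE_x\tau_D=c(1-|x|^2)^{\alpha/2}$ by \cite{Get}. So $\pi_1\ge c\rho^{\alpha/2}$ by Lemma \ref{exits}(iv), and $\fa(p)\le\alpha/2+1/p$ for all $p$. Theorem \ref{thm sharp}(i) now forces the first condition in \eqref{range}, and Theorem \ref{thm sharp}(ii) forces the second. \qed

\appendix
\section{Auxiliary results}

The following whole space estimates are of a known type; see \cite{MP,DR2}. We include proofs so that they are available under \eqref{nondeg} alone.

\begin{lemma}\label{dens}
For $h=t-s>0$, the increment $Z_t-Z_s$ has a smooth even density $q_{s,t}$, and for every $n$,
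$$
\int(1+h^{-1/\alpha}|x|)^{\alpha/2}|D^nq_{s,t}(x)|\,dx\le C(n)h^{-n/\alpha}.
$$
\end{lemma}

\begin{proof}
By scaling, let $h=1$. The law of $Z_t-Z_s$ is stable with L\'evy measure $\bar\nu=\int_s^t\nu_r\,dr$, which again satisfies \eqref{nondeg}. Split $\bar\nu$ at $|y|=1$. The exponent of the small jumps is at least $c|\xi|^\alpha-C$, and its derivatives grow at most polynomially. So the small jumps have a density that is bounded in the Schwartz space. The large jumps give an independent compound Poisson variable with a bounded moment of order $\alpha/2$. Convolving the two laws proves the claim.
\end{proof}

\begin{lemma}\label{whole}
\begin{enumerate}[(i)]
\item $\|L_tv\|_{H_p^\gamma}\le C\|v\|_{H_p^{\gamma+\alpha}}$.
\item Let $\lambda\ge1$ and $\beta,\gamma\in\bR$. If $v\in L_p(\bR;H_p^\beta)$ and $F:=(\partial_t-L_t+\lambda)v\in L_p(\bR;H_p^\gamma)$, then $\|v\|_{L_p(\bR;H_p^{\gamma+\alpha})}\le C\|F\|_{L_p(\bR;H_p^\gamma)}$.
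\end{enumerate}
\end{lemma}

\begin{proof}
After a rotation, $|\xi\cdot\omega|^\alpha/|\xi|^\alpha$ is the Marcinkiewicz multiplier $|\xi^1|^\alpha/|\xi|^\alpha$. Integration in $\omega$ proves (i).

For (ii) we may take $\gamma=0$. Mollifying in $x$ and differentiating $e^{-\lambda(t-s)}q_{s,t}*v(s)$ in $s$, we find
$$
v(t)=\int_{-\infty}^te^{-\lambda(t-s)}q_{s,t}*F(s)\,ds .
$$
So $\|v\|_{L_p}\le\|F\|_{L_p}$. It remains to bound the operator with kernel $k(t,s,x-y)$, where
$$
k(t,s,x):=1_{s<t}\,e^{-\lambda(t-s)}\Delta^{\alpha/2}q_{s,t}(x).
$$
It is bounded on $L_2(\bR^{1+d})$ by Plancherel's theorem and Young's inequality, since $m_r(\xi)\ge c|\xi|^\alpha$.

Let $\|\cdot\|$ be the norm of $L_1((1+|x|)^{\alpha/2}dx)$. Any operator $L$ of our class satisfies $\|Lw\|\le C\sum_{n\le2}\|D^nw\|$. Also $\partial_tq_{s,t}=L_tq_{s,t}$ and $\partial_sq_{s,t}=-L_sq_{s,t}$. With $h=t-s$, Lemma \ref{dens} and scaling therefore give
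$$
\||x|^{\alpha/2}k\|_1\le Ch^{-1/2},\qquad\|D_xk\|_1\le Ch^{-1-1/\alpha},\qquad\|\partial_tk\|_1+\|\partial_sk\|_1\le Ch^{-2}.
$$
Let $|s-s'|\le r^\alpha$ and $|y-y'|\le r$. The integral of $|k(t,s,x-y)-k(t,s',x-y')|$ over the set where $|t-s|\ge2r^\alpha$ or $|x-y|\ge2r$ is at most
$$
C\int_{r^\alpha}^\infty\big(r^\alpha h^{-2}+rh^{-1-1/\alpha}\big)dh+C\int_0^{3r^\alpha}r^{-\alpha/2}h^{-1/2}dh\le C .
$$
The same bound holds for the transposed kernel. This is H\"ormander's condition for the quasi-distance $|t-s|^{1/\alpha}+|x-y|$. The Calder\'on--Zygmund theorem \cite[Chapter I]{St} and duality give boundedness on $L_p$ for all $p\in(1,\infty)$.
\end{proof}

\end{document}
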